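\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\M{\mathcal M}
\def\Ric{\operatorname{Ric}}
\def\Ent{\operatorname{Ent}}
\def\tr{\operatorname{tr}}
\def\l{\lambda}
\def\p{\partial}
\def\vp{\varphi}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Higher eigenvalues of the weighted $p$-Laplacian]{Sharp lower bounds for the higher eigenvalues of the weighted $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor depending only on $p$, the best lower bound for the $k$-th eigenvalue of the weighted $p$-Laplacian on a compact Bakry-\'Emery manifold $(M^n,g,f)$ with $\Ric+\nabla^2f\ge\kappa\,g$, in terms of $k$, $n$, $\kappa$ and the diameter. No bound on $f$ is assumed. For $\kappa<0$ the index $k$ must exceed a threshold, which is necessary. For $\kappa>0$ and $p\ge2$ we also find the exact asymptotic constant. When $p=2$ the bound is $\l_k\ge(1-o(1))\,\kappa(\log k)^2/(n-1)$, and it is attained by weighted balls in hyperbolic space.
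\end{abstract}

\maketitle

\section{Introduction}

The first nonzero eigenvalue of a diffusion operator governs its slowest mode, and the higher eigenvalues tell how many modes survive on a given time scale. A lower bound on the Ricci curvature controls both. For instance, on a closed $n$-manifold with $\Ric\ge0$ and diameter $D$, Zhong and Yang \cite{ZY84} proved $\l_1\ge\pi^2/D^2$, and Gromov \cite{Gromov80} proved $\l_k\ge c(n)k^{2/n}/D^2$; see also Li and Yau \cite{LY80}.

A Bakry-\'Emery manifold is a Riemannian manifold $(M^n,g)$ together with a function $f\in C^\infty(M)$ such that
\begin{equation}\label{BE}
\Ric+\nabla^2f\ge\kappa\,g
\end{equation}
for some $\kappa\in\R$. Let $\M(n,\kappa,D)$ be the class of those that are compact and connected, have empty or smooth convex boundary, and have diameter at most $D$. Let $\M(n,\kappa)$ be the union of these classes over all $D$. We normalize $d\mu=e^{-f}d\mathrm{vol}$ to be a probability measure. For $1<p<\infty$, the weighted $p$-Laplacian
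\[
\Delta_{p,f}u=e^f\operatorname{div}\big(e^{-f}|\nabla u|^{p-2}\nabla u\big),
\]
with the Neumann condition if $\p M\ne\emptyset$, has the variational eigenvalues
\[
\l_{k,p}=\inf_{\mathcal A}\ \max_{u\in\mathcal A}\int_M|\nabla u|^p\,d\mu,\qquad k\ge0 .
\]
Here $\mathcal A$ runs over the compact symmetric subsets of $\{u\in W^{1,p}:\|u\|_{L^p(\mu)}=1\}$ of Krasnoselskii genus at least $k+1$. Thus $\l_{0,p}=0$, and the numbers $\l_k:=\l_{k,2}$ are the eigenvalues of $-\Delta_f=-\Delta+\langle\nabla f,\nabla\,\cdot\,\rangle$.

For $k=1$ the best lower bound on $\M(n,\kappa,D)$ is understood. Bakry and Qian \cite{BQ00} and Andrews and Ni \cite{AN12} for $p=2$, and Li and Wang \cite{LW1,LW2} for all $p$, bounded $\l_{1,p}$ by the eigenvalue of a one-dimensional model. Their bound involves neither $f$ nor $n$, and it is sharp.

Much less is known for $k>1$, because \eqref{BE} gives no volume doubling. Gromov's power law extends to weighted manifolds with constants that depend on $f$; see \cite{CLR15,WW16}. Without control of $f$, the Harnack inequality of F.-Y. Wang \cite{Wang97} gives $\l_k\ge(\log k)^2/(4D^2)$ when $\kappa\ge0$. On Euclidean space with $\nabla^2f\ge\kappa>0$, E. Milman \cite{Milman18} proved $\l_k\ge\gamma_k$, where
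\[
\gamma_k=\kappa\,\min\Big\{j:\tbinom{n+j}{j}\ge k+1\Big\}
\]
is the $k$-th eigenvalue of the Gaussian measure on $\R^n$. He asked whether such a comparison persists on manifolds, and observed that the round sphere violates the exact inequality.

The purpose of this paper is to find the optimal lower bound for every $k$. We write $\kappa_\pm=\max\{\pm\kappa,0\}$ and
\[
L=\log(k+1),\qquad m=\min\{n,\kappa_+D^2\}.
\]
The letters $c,C$ denote positive constants, which are absolute unless a subscript shows what they depend on.

\begin{theorem}\label{Thm Main}
Let $n\ge2$, $k\ge1$, $\kappa\in\R$, $D>0$ and $1<p<\infty$. Set
\[
\Lambda=\kappa_+\Big(1+\frac{L}{\log(2+m/L)}+\frac{L^2}{n}\Big)+\frac1{D^2}\Big(L+\frac{L^2}{n}\Big)^2 .
\]
There is an absolute constant $C_0$ such that, if $L+L^2/n\ge C_0\,\kappa_-D^2$, then
\begin{equation}\label{main}
c_p\,\Lambda^{p/2}\le\inf_{\M(n,\kappa,D)}\l_{k,p}\le C_p\,\Lambda^{p/2}.
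\end{equation}
\end{theorem}

The condition on $k$ is empty for $\kappa\ge0$, and Section 6 shows that it cannot be dropped for $\kappa<0$. In a fixed dimension, Theorem \ref{Thm Main} says that the correct replacement for Gromov's $k^{2/n}/D^2$ is $(\log k)^4/D^2$. If $\kappa>0$ and the diameter is not restricted, the correct order is $\kappa(\log k)^2$. In that case we can also identify the constant.

\begin{theorem}\label{Thm Sharp}
Let $n\ge2$, $\kappa>0$ and $2\le p<\infty$. Then
\[
\lim_{k\to\infty}\ \inf_{\M(n,\kappa)}\frac{\l_{k,p}^{1/p}}{\log k}=\frac2p\sqrt{\frac{\kappa}{n-1}} .
\]
In particular $\l_k\ge(1-o(1))\,\kappa(\log k)^2/(n-1)$, where the $o(1)$ depends only on $n$ and $k$.
\end{theorem}

This is a Lichnerowicz theorem for high frequencies. The limit is attained by large balls in the hyperbolic space with $\Ric=-\kappa g$, weighted by $f=\kappa r^2$. So the extremal space is negatively curved, and the Gaussian comparison fails for large $k$ even up to a constant, since $\gamma_k$ grows like $k^{1/n}$. The next result gives two situations in which it survives.

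\begin{theorem}\label{Thm Gauss}
Let $\kappa>0$ and $(M,g,f)\in\M(n,\kappa)$. Then $\l_k\ge c\,\gamma_k$ whenever $\log(k+1)\le n$. If in addition $\Ric\ge0$, then $\l_k\ge c\,\gamma_k$ for all $k$.
\end{theorem}

We do not determine the leading constant for $1<p<2$, nor the one in the $(\log k)^4$ law.

The gradient comparison used in \cite{BQ00,LW2} treats one eigenfunction at a time and does not count them. We work instead with the average $\rho$ of the squares of the first $k+1$ eigenfunctions. By Wang's Harnack inequality, $\log k$ is essentially bounded by the information needed to locate a random point of law $\rho\mu$ within a small distance. We move this point by a conditioned diffusion that forgets its starting position, and measure how fast the information is lost.

Two difficulties arise. The first is to make the dimension appear, since $|\nabla^2u|$ does not control $\Delta_fu$. The key observation is that the rate of loss of information is a difference of two \emph{unweighted} Laplacians (Theorem \ref{Thm info}), and the Bochner formula controls both. The second is to replace $n$ by $n-1$. For this we arrange that the diffusion moves at almost constant speed, so that the direction of motion does not contribute.

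Several tools are borrowed. Inequality \eqref{score} with $\pi=\nu_x^t$, and the bound for the size of $\nu_x^t$ in Proposition \ref{size}, are static versions of estimates of Bamler \cite{Bamler20} for super Ricci flows. The Bochner formula along Schr\"odinger bridges, and the conserved quantity in Section 5, appear in the work of L\'eonard \cite{Leonard17} and Conforti \cite{Conforti19}. The passage from $p=2$ to other exponents follows classical arguments of Cheeger and Ledoux; see \cite{BGL14}.

The paper is organized as follows. Section 2 contains the heat kernel estimates, and Section 3 the Bochner formula and the information estimate. The lower bounds of Theorems \ref{Thm Main} and \ref{Thm Gauss} are proved in Section 4, and that of Theorem \ref{Thm Sharp} in Section 5. Section 6 gives the examples, which supply the upper bounds.

\section{Heat Kernel Estimates}

Fix $(M,g,f)\in\M(n,\kappa,D)$. Let $P_t=e^{t\Delta_f}$ be the Neumann heat semigroup and $K_t(x,y)$ its kernel with respect to $\mu$. Put $\nu_x^t=K_t(x,\cdot)\mu$. For probability measures $\pi,\nu$ let $\Ent(\pi|\nu)=\int\log\frac{d\pi}{d\nu}\,d\pi$. Jensen's inequality gives
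\begin{equation}\label{DV}
\int\vp\,d\pi\le\Ent(\pi|\nu)+\log\int e^\vp\,d\nu .
\end{equation}
Set
\[
\alpha(t)=\frac{e^{2\kappa t}-1}{2\kappa},\qquad\beta(t)=\frac{\kappa}{e^{\kappa t}-1},
\]
with $\alpha(t)=t$ and $\beta(t)=1/t$ if $\kappa=0$. We always have $\beta(t)\le1/t+\kappa_-$. If $\kappa_-t\le1$, then $\alpha(t)\ge e^{-2}t$ and $e^{-2\kappa t}\alpha(t)\le e^2t$.

We use the following known consequences of \eqref{BE}. See \cite[Chapters 4, 5, 8]{BGL14}, and \cite[Chapter 3]{Wang14} for convex boundaries.

\begin{prop}\label{known}
Let $t>0$, $x,y\in M$, and let $u>0$ be Lipschitz.
\begin{enumerate}
\item $|\nabla P_tu|^2/P_tu\le e^{-2\kappa t}P_t(|\nabla u|^2/u)$.
\item $\alpha(t)\,|\nabla\log P_tu(x)|^2\le\Ent\big(u\,\nu_x^t/P_tu(x)\,\big|\,\nu_x^t\big)$. Moreover $2\alpha(t)|\nabla P_t\vp|^2\le P_t(\vp^2)$ for bounded $\vp$.
\item If $\vp$ is $1$-Lipschitz and $\int\vp\,d\nu_x^t=0$, then $\log\int e^{r\vp}d\nu_x^t\le e^{-2\kappa t}\alpha(t)\,r^2$ for all $r\in\R$.
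\item \textup{(Wang's Harnack inequalities)}
\[
(P_{t/2}u(x))^2\le e^{\beta(t)d(x,y)^2}P_{t/2}(u^2)(y),\qquad
\Ent(\nu_x^{t/2}|\nu_y^{t/2})\le\tfrac12\beta(t)\,d(x,y)^2 .
\]
\item \textup{(Bakry-Ledoux)} If $\kappa_-t\le1$, the Cheeger constant of $\nu_x^t$ is at least $c/\sqrt t$.
\item If $\kappa>0$, then $\l_1\ge\kappa$, and $\Ent(u\mu|\mu)\le\frac1{2\kappa}\int|\nabla u|^2/u\,d\mu$ whenever $\int u\,d\mu=1$.
\end{enumerate}
\end{prop}

\begin{lemma}
For $x,y\in M$, $t>0$ and any probability measure $\pi$,
\begin{align}
\log K_t(x,x)&\le\beta(t)\int d(x,z)^2\,d\pi(z)+\Ent(\pi|\mu),\label{upper}\\
\log K_t(x,y)&\ge-\tfrac14\beta(t)\,d(x,y)^2.\label{lower}
\end{align}
\end{lemma}

\begin{proof}
Apply the first inequality in (4) to $u=K_{t/2}(x,\cdot)$ and integrate in $y$. This gives $K_t(x,x)\int e^{-\beta(t)d(x,y)^2}d\mu(y)\le1$, and \eqref{upper} follows from \eqref{DV}. Next let $z$ be a midpoint of $x$ and $y$. Applying \eqref{DV} with $\pi=\nu_z^{t/2}$ to $K_t(x,y)=\int K_{t/2}(x,\cdot)K_{t/2}(y,\cdot)\,d\mu$, we get
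\[
\log K_t(x,y)\ge\Ent(\nu_z^{t/2}|\mu)-\Ent(\nu_z^{t/2}|\nu_x^{t/2})-\Ent(\nu_z^{t/2}|\nu_y^{t/2}).
\]
The first term is nonnegative, and (4) bounds the other two.
\end{proof}

\begin{lemma}\label{subgauss}
Let $Z:M\to\R^j$ satisfy $\int e^{\langle\xi,Z\rangle}d\nu\le e^{b|\xi|^2}$ for all $\xi\in\R^j$. Then $\int|Z|^2d\pi\le4b\,(2\Ent(\pi|\nu)+j)$ for every probability measure $\pi$.
\end{lemma}

\begin{proof}
Take $\xi=G/(2\sqrt b)$, where $G$ is a standard Gaussian vector, and average over $G$. We obtain $\int e^{|Z|^2/8b}d\nu\le2^{j/2}$. Now use \eqref{DV}.
\end{proof}

\begin{lemma}
For $x\in M$, $t>0$ and any probability measure $\pi$,
\begin{equation}\label{score}
\int|\nabla_x\log K_t(x,y)|^2\,d\pi(y)\le\frac{2\Ent(\pi|\nu_x^t)+n}{\alpha(t)} .
\end{equation}
Moreover, for $0<s<t$,
\begin{equation}\label{nash}
\int\Ent(\nu_z^s|\nu_x^t)\,d\nu_x^{t-s}(z)\le\int_s^t\frac{n\,dr}{\alpha(r)} ,
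\end{equation}
and if $\kappa>0$, then
\begin{equation}\label{nash2}
\int\Ent(\nu_z^s|\mu)\,d\mu(z)\le-n\log(1-e^{-2\kappa s}).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z(y)=\nabla_x\log K_t(x,y)\in T_xM$. Fix $\xi\in T_xM$ and put $u=e^{\langle\xi,Z\rangle}$ and $\eta=\nabla\log P_tu(x)$. Then $\eta$ is the mean of $Z$ under $u\nu_x^t/P_tu(x)$, so (2) reads
\[
\alpha(t)|\eta|^2\le\langle\xi,\eta\rangle-\log P_tu(x).
\]
Hence $\log\int e^{\langle\xi,Z\rangle}d\nu_x^t\le|\xi|^2/(4\alpha(t))$, and Lemma \ref{subgauss} gives \eqref{score}.

The function $\mathcal N_s(z)=\Ent(\nu_z^s|\mu)$ satisfies the Neumann condition, and by \eqref{score}
\[
(\p_s-\Delta_f)\mathcal N_s(z)=-\int|\nabla_z\log K_s(z,y)|^2d\nu_z^s(y)\ge-\frac n{\alpha(s)} .
\]
The left side of \eqref{nash} equals $P_{t-s}\mathcal N_s(x)-\mathcal N_t(x)$, so \eqref{nash} follows by integration. Letting $t\to\infty$ gives \eqref{nash2}.
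\end{proof}

For probability measures $\pi,\pi'$ let $V(\pi,\pi')=\big(\iint d(x,y)^2d\pi(x)\,d\pi'(y)\big)^{1/2}$.

\begin{prop}\label{size}
Let $\pi$ be a probability measure. If $\kappa_-t\le1$, then
\[
V(\pi,\pi)^2\le Ct\,\big(n+\Ent(\pi|\nu_x^t)\big).
\]
If $\kappa>0$, then $V(\pi,\mu)^2\le C\kappa^{-1}(n+\Ent(\pi|\mu))$.
\end{prop}

\begin{proof}
Let $\nu=\nu_x^t$ and $b=e^2t$. If $\kappa>0$, we also allow $\nu=\mu$ and $b=1/(2\kappa)$, which is the limit $t\to\infty$ in (3). The function $\vp(y)=V(\delta_y,\pi')$ is $1$-Lipschitz. By (3) and Lemma \ref{subgauss}, its norms in $L^2(\pi)$ and in $L^2(\nu)$ both lie within $2\sqrt{b(2\Ent(\pi|\nu)+1)}$ of $\int\vp\,d\nu$. Taking $\pi'=\nu$ and then $\pi'=\pi$, we find
\begin{equation}\label{Vcomp}
|V(\pi,\nu)-V(\nu,\nu)|+|V(\pi,\pi)-V(\nu,\nu)|\le C\sqrt{b\,(\Ent(\pi|\nu)+1)} .
\end{equation}
Let $V(t)=\sup_xV(\nu_x^t,\nu_x^t)$. For each $x$, \eqref{nash} provides a point $z$ with $\Ent(\nu_z^{t/2}|\nu_x^t)\le Cn$. So \eqref{Vcomp} gives $V(t)\le V(t/2)+C\sqrt{nt}$. Since $M$ is compact, $V(t)\to0$ as $t\to0$, and iteration yields $V(t)\le C\sqrt{nt}$. In the same way \eqref{nash2} gives $V(\mu,\mu)\le V(1/\kappa)+C\sqrt{n/\kappa}\le C\sqrt{n/\kappa}$. Both assertions now follow from \eqref{Vcomp}.
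\end{proof}

\section{The Bochner Formula and the Information Estimate}

\begin{prop}[Bochner formula]\label{Bochner}
Let $U$ and $\psi$ be positive solutions of $\p_tU=\Delta_fU$ and $\p_t\psi=-\Delta_f\psi$ on an open time interval, both with the Neumann condition. Write $S=\nabla\log U=|S|e$ with $|e|=1$, and $H=\nabla^2\log U$. Then
\begin{equation}\label{B1}
\frac d{dt}\int|S|^2U\psi\,d\mu\le-2\int\big(|H|^2+\kappa|S|^2\big)U\psi\,d\mu .
\end{equation}
If $\kappa\ge0$ and $\theta>0$, then for $t_1<t_2$
\begin{equation}\label{B2}
\Big[\int(|S|-\theta)_+^2\,U\psi\,d\mu\Big]_{t_1}^{t_2}\le-2\int_{t_1}^{t_2}\!\!\int_{\{|S|>\theta\}}|He|^2\,U\psi\,d\mu\,dt .
\end{equation}
\end{prop}

\begin{proof}
Let $\Box=\p_t-\Delta_f-2\langle S,\nabla\,\cdot\,\rangle$, so that $(\p_t-\Delta_f)(U\vp)=U\Box\vp$. If the outward normal derivative of $\vp$ is nonpositive, integration by parts gives
\[
\frac d{dt}\int\vp\,U\psi\,d\mu\le\int(\Box\vp)\,U\psi\,d\mu .
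\]
By convexity of $\p M$, this applies to $\vp=|S|^2$ and to nondecreasing functions of it. Since $(\p_t-\Delta_f)\log U=|S|^2$, the usual Bochner identity gives
\[
\Box|S|^2=-2|H|^2-2(\Ric+\nabla^2f)(S,S).
\]
This proves \eqref{B1}. Where $S\ne0$ we have $\nabla|S|=He$. If $\kappa\ge0$, it follows that $|S|\,\Box|S|\le|He|^2-|H|^2\le0$. Hence $\Box\Psi(|S|)\le-\Psi''(|S|)|He|^2$ for every smooth convex $\Psi$ vanishing on $[0,\theta]$. Let $\Psi''$ increase to $2\cdot1_{(\theta,\infty)}$ to get \eqref{B2}.
\end{proof}

We now describe the conditioned diffusion. Fix $T>0$, a positive Lipschitz function $h$, and a probability measure $\omega$ on $M$. Put
\[
h_t=P_th,\qquad\psi_t(y)=\int\frac{K_{T-t}(y,z)}{h_T(z)}\,d\omega(z)\quad(0\le t<T),\qquad\sigma=h\psi_0 .
\]
For $0<t\le T$, let $\E_t$ denote integration against the probability measure
\[
h(x)K_t(x,y)\psi_t(y)\,d\mu(x)\,d\mu(y),
\]
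where $\psi_T\mu$ means $h_T^{-1}\omega$. Under $\E_t$, the point $x$ has law $\sigma\mu$ and the point $y$ has law $h_t\psi_t\mu$, which is $\omega$ at $t=T$. Given $y$, the law of $x$ is
\[
\pi_y^t=h\,\nu_y^t/h_t(y).
\]
With all derivatives taken in $y$, define
\begin{gather*}
S=\nabla\log K_t(x,y),\quad H=\nabla^2\log K_t(x,y),\qquad
\bar S=\nabla\log h_t(y),\quad\bar H=\nabla^2\log h_t(y),\\
F(t)=\E_t|\bar S|^2,\qquad J(t)=\E_t|S-\bar S|^2,\qquad I(t)=\E_t\Ent(\pi_y^t|\sigma\mu).
\end{gather*}
Thus $I(t)$ is the mutual information of $x$ and $y$. These functions are continuous on $(0,T]$. As $t\to0$, we have $h_t\to h$ uniformly and in $W^{1,2}$. So functions of $\bar S$ with at most quadratic growth can also be averaged at $t=0$, and in particular $F(0)=\int|\nabla\log h|^2\sigma\,d\mu$.

\begin{theorem}\label{Thm info}
For $0<t<T$,
\begin{gather}
-I'=J=\E_t\big(\tr\bar H-\tr H\big),\label{key}\\
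F'\le-2\E_t|\bar H|^2-2\kappa F,\qquad(F+J)'\le-2\E_t|H|^2-2\kappa(F+J).\label{diss}
\end{gather}
If $\kappa_-T\le1$, then for $0<\tau\le t\le T$,
\begin{gather}
\E_\tau\Ent(\pi_y^\tau|\nu_y^\tau)\le C\tau F(0),\qquad F(t)+J(t)\le C\Big(F(0)+\frac n\tau\Big),\label{crude1}\\
I(\tau)-I(t)\le C\sqrt{nt\Big(F(0)+\frac n\tau\Big)} .\label{crude2}
\end{gather}
\end{theorem}

\begin{proof}
Differentiating $h_t(y)=\int h(x)K_t(x,y)\,d\mu(x)$ once and twice gives
\[
\bar S=\int S\,d\pi_y^t,\qquad\bar H=\int\big(H+(S-\bar S)\otimes(S-\bar S)\big)\,d\pi_y^t .
\]
Hence $F+J=\E_t|S|^2$, and taking traces proves the second equality in \eqref{key}. With $U=K_t(x,\cdot)$ we have
\[
I(t)=\int h(x)\Big(\int U\log\frac U{h_t}\,\psi_t\,d\mu\Big)d\mu(x)-\int\sigma\log\psi_0\,d\mu .
\]
The function $U\log(U/h_t)$ satisfies the Neumann condition, and
\[
(\p_t-\Delta_f)\Big(U\log\frac U{h_t}\Big)=-U|S-\bar S|^2 .
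\]
Therefore $I'=-J$. To get \eqref{diss}, apply \eqref{B1} to $U=h_t$, and then to $U=K_t(x,\cdot)$, integrating the latter against $h(x)\,d\mu(x)$.

Now let $\kappa_-T\le1$. By \eqref{diss} we have $F\le e^2F(0)$. Since $(\p_t-\Delta_f)(h_t\log h_t)=-h_t|\bar S|^2$,
\[
\E_\tau\Ent(\pi_y^\tau|\nu_y^\tau)=\int h\log h\;\psi_0\,d\mu-\int h_\tau\log h_\tau\;\psi_\tau\,d\mu=\int_0^\tau F\le e^2\tau F(0).
\]
Apply \eqref{score} at the point $y$ with $\pi=\pi_y^\tau$ and average. This gives $F(\tau)+J(\tau)\le C(F(0)+n/\tau)$. Integrating \eqref{diss} from $\tau$, we obtain the second bound in \eqref{crude1} and also
\[
\int_\tau^t\E_s\big(|\bar H|^2+|H|^2\big)\,ds\le C\Big(F(0)+\frac n\tau\Big).
\]
By \eqref{key}, $J\le\sqrt n\,\E_s(|\bar H|+|H|)$. So \eqref{crude2} follows from the Cauchy-Schwarz inequality.
\end{proof}

\section{Proof of Theorems \ref{Thm Main} and \ref{Thm Gauss}}

Fix $\l>0$. Let $u_0=1,u_1,\dots,u_{N-1}$ be orthonormal eigenfunctions of $-\Delta_f$ that span the spectral subspace of $[0,\l]$. Set
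\[
\rho=\frac1N\sum_{i<N}u_i^2,\qquad W=V(\rho\mu,\mu).
\]
Then $\rho$ is a smooth positive probability density, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{fisher}
\int|\nabla\log\rho|^2\rho\,d\mu\le4\l .
\end{equation}
Clearly $W\le D$. If $\kappa>0$, then Proposition \ref{size}, Proposition \ref{known}(6) and \eqref{fisher} also bound $W$, and together
\begin{equation}\label{W}
\kappa W^2\le C(m+\l/\kappa).
\end{equation}
The eigenfunction expansion shows that $K_s(x,x)\ge e^{-\l s}N\rho(x)$. Combining this with \eqref{upper}, we get for all $x$, all $s>0$ and all probability measures $\pi$
\begin{equation}\label{count}
\log N+\log\rho(x)\le\l s+\beta(s)\int d(x,z)^2d\pi(z)+\Ent(\pi|\mu).
\end{equation}

\begin{prop}\label{prop count}
In the setting of Section 3, suppose that $\kappa_-T\le1$ and $0<\tau\le T$. Then
\[
\log N\le I(\tau)+\Ent(\sigma\mu|\rho\mu)+\l\tau+C\big(n+\tau F(0)\big).
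\]
\end{prop}

\begin{proof}
Take $s=\tau$ and $\pi=\pi_y^\tau$ in \eqref{count}, and apply $\E_\tau$. We have
\[
\E_\tau\Ent(\pi_y^\tau|\mu)=I(\tau)+\int\sigma\log\sigma\,d\mu .
\]
The distance term becomes $\beta(\tau)\,\E_\tau V(\pi_y^\tau,\pi_y^\tau)^2$. By Proposition \ref{size} and \eqref{crude1}, it is at most $C(n+\tau F(0))$.
\end{proof}

\begin{prop}\label{prop N}
Let $A=W\sqrt\l+\kappa_-W^2$. Then
\begin{equation}\label{free}
\log N\le\l s+\beta(s)W^2\qquad\text{for all }s>0,
\end{equation}
and
\begin{equation}\label{dim}
\log N\le C\min\{A,\sqrt{nA}\}.
\end{equation}
\end{prop}

\begin{proof}
For \eqref{free}, take $\pi=\mu$ in \eqref{count}, integrate against $\rho\mu$, and use $\int\rho\log\rho\,d\mu\ge0$. The choice $s=W/\sqrt\l$ gives $\log N\le2A$. It remains to prove $\log N\le C\sqrt{nA}$ when $A\ge n$.

Let $T=W^2/A$. Then $\kappa_-T\le1$ and $\l T\le A$. By \eqref{lower},
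\[
\Ent(\mu|\nu_x^T)\le\tfrac14\beta(T)\int d(x,y)^2d\mu(y).
\]
So \eqref{score} with $\pi=\mu$ gives
\[
\iint|\nabla_x\log K_T(x,y)|^2\rho(x)\,d\mu(x)\,d\mu(y)\le\frac CT\Big(\frac{W^2}T+n\Big)\le\frac{CA}T .
\]
Choose a point $y=o$ at which the integral in $x$ is at most $CA/T$. In Section 3 take
\[
\omega=\delta_o,\qquad h=\rho/K_T(\cdot,o).
\]
Then $h_T(o)=1$, $\sigma=\rho$ and $\pi_o^T=\rho\mu$. In particular $I(T)=0$. By \eqref{fisher} and the choice of $o$, we have $F(0)\le CA/T$. With $\tau=nT/A\le T$, estimate \eqref{crude2} gives $I(\tau)\le C\sqrt{nA}$. Proposition \ref{prop count} now yields $\log N\le C\sqrt{nA}+Cn\le C\sqrt{nA}$.
\end{proof}

The next lemma reduces all exponents to $p=2$.

\begin{lemma}\label{lemma p}
Let $k\ge1$. If $p\ge2$, then $\l_{k,p}^{1/p}\ge\frac2p\l_k^{1/2}$. If $1<p<2$ and $\l_k\ge\kappa_-$, then $\l_{k,p}^{1/p}\ge c\,\l_k^{1/2}$. If $\kappa\ge0$, then $\l_{k,p}^{1/p}\le C_p\l_k^{1/2}$ for all $1<p<\infty$.
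\end{lemma}

\begin{proof}
Associate with $u$ the function $v=|u|^{p/2}\operatorname{sgn}u$. This is an odd homeomorphism between the unit spheres of $L^p(\mu)$ and $L^2(\mu)$. Every set $\mathcal A$ of genus at least $k+1$ therefore contains some $u$ for which $v$ is orthogonal to $u_0,\dots,u_{k-1}$.

If $p\ge2$, H\"older's inequality gives $\l_k\le\|\nabla v\|_2^2\le\frac{p^2}4\|\nabla u\|_p^2$. If $p<2$, let $t=1/\l_k$. Since $|v(x)-v(y)|^2\le2|u(x)-u(y)|^p$,
\begin{align*}
1-e^{-1}&\le\frac12\iint|v(x)-v(y)|^2K_t(x,y)\,d\mu\,d\mu\\
&\le\int\Big(\iint|u(x)-u(y)|^p\,d\nu_z^{t/2}(x)\,d\nu_z^{t/2}(y)\Big)d\mu(z).
\end{align*}
Proposition \ref{known}(5) implies the $L^p$ Poincar\'e inequality for $\nu_z^{t/2}$ with constant $C\sqrt t$. So the right side is at most $Ct^{p/2}\|\nabla u\|_p^p$. This proves the lower bounds.

For the upper bound, let $v$ run over the unit sphere of the span of $u_0,\dots,u_k$. If $p\le2$, the corresponding functions $u$ form an admissible set, and $\|\nabla u\|_p\le\frac2p\|\nabla v\|_2$. If $p>2$, let $t=4^{-p}/\l_k$. Then
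\[
\|u-P_tu\|_p^p\le2^{p-2}\iint|v(x)-v(y)|^2K_t(x,y)\,d\mu\,d\mu\le2^{p-1}\l_kt\le2^{-p}.
\]
Thus $\|P_tu\|_p\ge1/2$, while $\|\nabla P_tu\|_p\le(2t)^{-1/2}$ by Proposition \ref{known}(2). The functions $P_tu/\|P_tu\|_p$ form an odd continuous image of $S^k$, which has genus at least $k+1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{Thm Main}]
Take $\l=\l_k$, so that $\log N\ge L$. By \eqref{dim} and $W\le D$,
\[
D\sqrt{\l_k}+\kappa_-D^2\ge c\,(L+L^2/n).
\]
If $C_0$ is large enough, this gives both $\l_k\ge c\,(L+L^2/n)^2/D^2$ and $\l_k\ge\kappa_-$.

Suppose now that $\kappa>0$, and put $\ell=\l_k/\kappa\ge1$. Use \eqref{free} and \eqref{W} with $\kappa s=\log(2+m/\ell)$. We get
\begin{equation}\label{small}
L\le\ell\log(2+m/\ell)+C\ell\le C\ell\log(2+m/\ell).
\end{equation}
The right side increases with $\ell$. At $\ell=\eps L/\log(2+m/L)$, with $\eps<1/2$, it is at most $C\eps\log(1/\eps)\,L$. Hence $\ell\ge cL/\log(2+m/L)$.

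If $\ell\le n$, then \eqref{small} also gives $L\le C\sqrt{n\ell}$. If $\ell\ge n$, then $A\le C\ell$ by \eqref{W}, and \eqref{dim} gives the same bound. So $\ell\ge cL^2/n$ in both cases.

Altogether $\l_k\ge c\Lambda$, and Lemma \ref{lemma p} gives the estimate for all $p$.
\end{proof}

We record an elementary fact. If $n_0\ge L$ is an integer, there is an integer $j\ge1$ with
\begin{equation}\label{binom}
\binom{n_0+j}{j}\ge e^L,\qquad j\le C\Big(1+\frac L{\log(2+n_0/L)}\Big).
\end{equation}
Indeed, if $n_0\ge2L$, take $j=\lceil L/\log(1+n_0/L)\rceil$ and use $\binom{n_0+j}j\ge(1+n_0/j)^j$. Otherwise take $j=2n_0$ and use $\binom{3n_0}{n_0}\ge3^{n_0}$.

\begin{proof}[Proof of Theorem \ref{Thm Gauss}]
For $L\le n$, the claim follows from Theorem \ref{Thm Main} and \eqref{binom} with $n_0=n$. So let $L\ge n$ and $\Ric\ge0$, and take $\l=\l_k$. Put $r=n/\sqrt\l$ and $R=W+r$. Choose $o$ with $\int d(o,\cdot)^2\rho\,d\mu\le W^2$.

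Let $\{x_i\}$ be a maximal $r$-separated set, and partition $M$ into Borel sets $E_i\subset\bar B(x_i,r)$. By the Bishop-Gromov inequality, at most $(2+4t/r)^n$ of the $x_i$ lie in $B(o,t)$. Therefore
\[
\sum_ie^{-nd(o,x_i)/R}\le\int_0^\infty(2+4t/r)^n\,\frac nR\,e^{-nt/R}\,dt\le(CR/r)^n .
\]
The masses $w_i=\int_{E_i}\rho\,d\mu$ satisfy $\sum w_id(o,x_i)\le R$. By Jensen's inequality,
\[
\sum_iw_i\log\frac1{w_i}\le n+n\log\frac{CR}r .
\]
For $x\in E_i$, use \eqref{count} with $\pi=w_i^{-1}1_{E_i}\rho\mu$ and $s=n/\l$, and integrate against $\rho\mu$. This gives $L\le Cn+n\log(R/r)$. By \eqref{W},
\[
e^{L/n}\le C\big(1+W\sqrt\l/n\big)\le C\big(1+\l/(n\kappa)\big).
\]
Theorem \ref{Thm Main} gives $\l\ge cn\kappa$, so $\l\ge c\,\kappa ne^{L/n}$. Finally, $\gamma_k\le\kappa\lceil ne^{L/n}\rceil$ because $\binom{n+j}n\ge(j/n)^n$.
\end{proof}

\section{Proof of Theorem \ref{Thm Sharp}}

After scaling we may assume $\kappa=1$. We keep the notation of Section 4 and prove that
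\begin{equation}\label{goal}
\log N\le\big(\sqrt{n-1}+o(1)\big)\sqrt\l\qquad\text{as }\l\to\infty,
\end{equation}
uniformly on $\M(n,1)$. By Theorem \ref{Thm Main}, $\l_k\to\infty$ uniformly on this class. So \eqref{goal} and Lemma \ref{lemma p} give the lower bound in Theorem \ref{Thm Sharp}.

Fix $0<\eps<1/10$ and set
\[
a^2=(1+2\eps)(4\l+1).
\]
In this section $O(\cdot)$ and $o(\cdot)$ refer to $\l\to\infty$ and depend only on $n$ and $\eps$. The constants $C$ and $C_n$ do not depend on $\eps$.

\medskip
\noindent\textbf{Step 1:} Localization to a shell.

By Proposition \ref{size}, there is a point $x_0$ such that $\delta=d(x_0,\cdot)$ satisfies $\int\delta^2d\mu\le Cn$. Then $\int\delta^2\rho\,d\mu\le C(n+\l)$ by \eqref{W}. Let $\phi$ be the standard Gaussian density on $\R$. For $r\in\R$ put
\[
z(r)=\int\phi(r-\delta)\rho\,d\mu,\qquad\sigma_r=\frac{\phi(r-\delta)\,\rho}{z(r)} .
\]
We average three quantities against the probability measure $z(r)\,dr$. The average of $\int|\nabla\log\sigma_r|^2\sigma_r\,d\mu$ is at most $4\l+1$, by \eqref{fisher} and because the cross term has mean zero. The average of $\int(\delta-r)^2\sigma_r\,d\mu$ is $1$. The average of $\Ent(\sigma_r\mu|\rho\mu)$ is
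\[
\int\phi\log\phi-\int z\log z\le\tfrac12\log\big(1+C(n+\l)\big)\le\log\l
\]
for large $\l$, since Gaussians maximize entropy for a given variance.

Add the three quantities with the weights $(4\l+1)^{-1}$, $\eps$ and $\eps/\log\l$. For some $r$ the sum is at most $1+2\eps$. The positive Lipschitz density $\sigma=\sigma_r$ then satisfies
\begin{equation}\label{shell}
\int|\nabla\log\sigma|^2\sigma\,d\mu\le a^2,\quad\int(\delta-r)^2\sigma\,d\mu=O(1),\quad\Ent(\sigma\mu|\rho\mu)=O(\log a).
\end{equation}

\medskip
\noindent\textbf{Step 2:} The bridge from $\sigma\mu$ to $\mu$.

Let $T=\eps$. The kernel $K_T$ is continuous and positive on the compact space $M\times M$. By the theorem of Beurling \cite{Beurling60} and Jamison \cite{Jamison74} on the Schr\"odinger system, there are positive continuous functions $h$ and $\psi_T$ with
\[
h\,P_T\psi_T=\sigma,\qquad\psi_T\,P_Th=1 .
\]
Then $\psi_T$ is smooth with the Neumann condition, and $h$ is Lipschitz. We are thus in the setting of Section 3 with $\omega=\mu$.

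Put $v=\sqrt{F(0)}$. The integral $\int\langle\nabla h_t,\nabla\psi_t\rangle\,d\mu=-\int h\,\Delta_f\psi_0\,d\mu$ does not depend on $t$. At $t=T$ it equals $-F(T)$. At $t=0$ it equals $\int\langle\nabla\log h,\nabla\log\sigma\rangle\sigma\,d\mu-F(0)$. Therefore
\begin{equation}\label{drop}
F(0)-F(T)\le av .
\end{equation}
By \eqref{diss}, $F$ is nonincreasing and $F(T)\le e^{-2\eps}F(0)$. It follows that $v\le a/\eps$.

Let $\tau=a^{-2}$. Proposition \ref{prop count} and \eqref{shell} give
\begin{equation}\label{N-I}
\log N\le I(\tau)+O(\log a).
\end{equation}

Next we bound $I(T)$. Under $\E_T$, the law of $y$ given $x$ has the density
\[
q_x=\frac{K_T(x,\cdot)\,\psi_T}{\psi_0(x)} .
\]
We have $\int q_x\,\sigma(x)\,d\mu(x)=1$ and $\nabla\log q_x=S-\bar S$. By the symmetry of mutual information, $I(T)=\int\Ent(q_x\mu|\mu)\,\sigma(x)\,d\mu(x)$. Proposition \ref{known}(1) and the convexity of entropy show that every smooth positive probability density $q$ satisfies
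\begin{align*}
\Ent(q\mu|\mu)&\le\tau\int|\nabla\log q|^2q\,d\mu+\Ent\big((P_\tau q)\mu\,|\,\mu\big)\\
&\le\tau\int|\nabla\log q|^2q\,d\mu+\int\Ent(\nu_z^\tau|\mu)\,q(z)\,d\mu(z).
\end{align*}
Take $q=q_x$ and average in $x$. By \eqref{crude1} and \eqref{nash2},
\begin{equation}\label{IT}
I(T)\le\tau J(T)-n\log(1-e^{-2\tau})=O(\log a).
\end{equation}

\medskip
\noindent\textbf{Step 3:} Bounds for the two Hessians.

By \eqref{crude2}, $\int_\tau^TJ=O(a)$. So there is a time $t_1\in[\eps^3,2\eps^3]$ with $J(t_1)=O(a)$. Using \eqref{crude2} once more,
\begin{equation}\label{start}
I(\tau)-I(t_1)\le C_n\sqrt\eps\,a .
\end{equation}
Write $[X]=\int_{t_1}^T\E_tX\,dt$. Let $Q=F(0)-F(T)-2\int_0^TF$. By \eqref{drop},
\begin{equation}\label{Q}
Q\le av\qquad\text{and}\qquad Q\le av-2\eps(v^2-av)\le\frac{(1+2\eps)^2a^2}{8\eps}.
\end{equation}
The first inequality in \eqref{diss} gives $2[|\bar H|^2]\le Q$, and also $F(0)-F(t_1)-2\int_0^{t_1}F\ge0$. The second then gives
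\[
2[|H|^2]\le J(t_1)+F(t_1)-F(T)-2\int_{t_1}^TF\le Q+O(a).
\]
In particular,
\begin{equation}\label{Hess}
[|\bar H|]+[|H|]\le\sqrt{2\eps Q}+o(a)\le\tfrac12(1+2\eps)\,a+o(a).
\end{equation}
We claim that
\begin{equation}\label{claim}
I(t_1)-I(T)=[\tr\bar H-\tr H]\le\Big(\tfrac12\sqrt{n-1}+C_n\eps^{1/6}\Big)a+o(a).
\end{equation}
The equality is \eqref{key}. Put $B=\eps^{-1/3}$. If $v\le(B+1)a$, then $Q\le(B+1)a^2$, and the first inequality in \eqref{Hess} bounds the left side of \eqref{claim} by $C_n\eps^{1/3}a+o(a)$. From now on we assume $v>(B+1)a$.

\medskip
\noindent\textbf{Step 4:} The speed $|\bar S|$ is close to $v$.

Apply Proposition \ref{known}(2) to $u=\psi_T$, and then \eqref{lower}. Since $\alpha(T)\ge T$ and $\beta(T)\le1/T$,
\[
T|\nabla\log\psi_0(x)|^2\le\Ent(q_x\mu|\nu_x^T)\le\Ent(q_x\mu|\mu)+\frac1{4T}\int d(x,y)^2q_x(y)\,d\mu(y).
\]
Now $d(x,y)\le r+|\delta(x)-r|+\delta(y)$ and $\nabla\log h=\nabla\log\sigma-\nabla\log\psi_0$. Using \eqref{shell} and \eqref{IT}, we obtain
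\begin{equation}\label{speed0}
\Big\|\Big(|\nabla\log h|-\frac r{2T}\Big)_+\Big\|_{L^2(\sigma\mu)}\le a+O\big(\sqrt{\log a}\big).
\end{equation}
To compare $r/(2T)$ with $v$, note that
\[
\frac d{dt}\E_t\,\delta(y)=\E_t\langle\nabla\delta,\nabla\log\psi_t-\bar S\rangle .
\]
Proposition \ref{known}(1) gives
\[
\E_t|\nabla\log\psi_t|^2\le\E_T|\nabla\log\psi_T|^2=F(T)\le v^2 .
\]
So the derivative has absolute value at most $2v$. Integrating over $[0,T]$, we get $r\le2Tv+O(1)$. Hence \eqref{speed0} implies, for large $\l$, that
\begin{equation}\label{above}
\E_t(|\bar S|-v)_+^2\le9a^2
\end{equation}
holds at $t=0$. By \eqref{B2} it holds for all $t\in[0,T]$.

On the other hand, $\E_t(v^2-|\bar S|^2)\le av$ by \eqref{drop}. For every $s\ge0$,
\[
v^2-s^2\ge v(v-s)_+-2v(s-v)_+-(s-v)_+^2 .
\]
With \eqref{above} and $v\ge a$, this yields
\begin{equation}\label{below}
\E_t(v-|\bar S|)_+\le16a .
\end{equation}

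\medskip
\noindent\textbf{Step 5:} The direction of motion does not contribute.

Let $\theta=v-Ba>0$ and write $S=|S|e$ with $|e|=1$. By \eqref{above} and $J(t_1)=O(a)$, for large $\l$,
\[
\E_{t_1}(|S|-\theta)_+^2\le\big((B+3)a+\sqrt{J(t_1)}\big)^2\le CB^2a^2 .
\]
Apply \eqref{B2} to $U=K_t(x,\cdot)$ and integrate against $h(x)\,d\mu(x)$. This gives
\[
\big[\,|He|^2\,1_{\{|S|>\theta\}}\big]\le CB^2a^2 .
\]
By \eqref{below} and $[|S-\bar S|^2]=O(a)$, again for large $\l$,
\[
\big[1_{\{|S|\le\theta\}}\big]\le\frac{[(v-|\bar S|)_+]+[|S-\bar S|]}{Ba}\le\frac{17\eps}B .
\]
Also $[|H|^2]\le Ca^2/\eps$ by Step 3. Applying the Cauchy-Schwarz inequality on each of the two sets, we find
\[
[|He|]\le C\big(B\sqrt\eps+B^{-1/2}\big)a\le C\eps^{1/6}a .
\]
The same argument with $U=h_t$ gives $[|\bar H\bar e|]\le C\eps^{1/6}a$, where $\bar S=|\bar S|\bar e$. Finally,
\[
|\tr H|\le\sqrt{n-1}\,|H|+|He|,\qquad|\tr\bar H|\le\sqrt{n-1}\,|\bar H|+|\bar H\bar e| .
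\]
Together with \eqref{Hess}, these estimates prove \eqref{claim}.

Combining \eqref{N-I}, \eqref{IT}, \eqref{start} and \eqref{claim}, we arrive at
\[
\log N\le\Big(\tfrac12\sqrt{n-1}+C_n\eps^{1/6}\Big)a+o(a).
\]
Since $\eps$ is arbitrary, \eqref{goal} follows. \qed

\section{Sharpness}

In this section we prove the upper bounds in Theorems \ref{Thm Main} and \ref{Thm Sharp}. All the examples are geodesic balls in space forms, and so have smooth convex boundary. In the hyperbolic space $\mathbb H^n$ of curvature $-1$, the distance $r$ from the center satisfies $\nabla^2(r^2/2)\ge g$ and $\nabla^2\log\cosh r\ge0$.

\medskip
\noindent\textbf{The constant in Theorem \ref{Thm Sharp}.}
By scaling, let $\kappa=n-1$. Take the ball of radius $R$ in $\mathbb H^n$, with $f=(n-1)r^2$ up to an additive constant. Then \eqref{BE} holds. For $R=L/(n-1)+C_n$, this ball contains $k+1$ disjoint unit balls $B(x_i,1)$. The functions $\vp_i=e^{f/p}(1-d(x_i,\cdot))_+$ have disjoint supports, and
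\[
\frac{\|\nabla\vp_i\|_{L^p(\mu)}}{\|\vp_i\|_{L^p(\mu)}}\le\frac1p\max|\nabla f|+C_{n,p}\le\frac{2L}p+C_{n,p}.
\]
The unit sphere of their span has genus $k+1$. Hence $\l_{k,p}^{1/p}\le2L/p+C_{n,p}$, which completes the proof of Theorem \ref{Thm Sharp}.

\medskip
For the upper bound in \eqref{main} we may assume $\kappa\ge0$, because $\M(n,0,D)\subset\M(n,\kappa,D)$ when $\kappa<0$. By Lemma \ref{lemma p} we may also assume $p=2$.

\medskip
\noindent\textbf{Case 1:} $L\ge n$.
Take the ball of radius $R=4L/(n-1)\ge4$ in $\mathbb H^n$, with
\[
f=\frac b2r^2+(n-1)\log\cosh r,\qquad b\ge0 .
\]
Then $\Ric+\nabla^2f\ge(b-n+1)g$. The radial density of $\mu$ is proportional to $w(r)=\tanh^{n-1}(r)\,e^{-br^2/2}$.

We use the test functions $w(r)^{-1/2}\sin(2\pi r/R)\,Y$ on $\{R/2\le r\le R\}$, extended by zero. Here $Y$ is any sum of spherical harmonics of degree at most $j=\lceil(n-1)e^{R/4}\rceil$. They form a space of dimension at least
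\[
\binom{j+n-1}{n-1}\ge e^{(n-1)R/4}=k+1 .
\]
Estimating the Rayleigh quotient on this space, we get
\[
\sqrt{\l_k}\le\frac{2\pi}R+\frac{n-1}{\sinh R}+\frac{bR}2+\frac{\sqrt{j(j+n-2)}}{\sinh(R/2)}\le C\Big(bR+\frac nR\Big).
\]
Now rescale the metric so that the radius becomes $R_0$. Then
\begin{equation}\label{example}
\Ric+\nabla^2f\ge(b-n+1)\frac{R^2}{R_0^2}\,g,\qquad\sqrt{\l_k}\le C\,\frac{bR^2+n}{R_0} .
\end{equation}
With $b=n-1+\kappa R_0^2/R^2$, condition \eqref{BE} holds and
\[
\sqrt{\l_k}\le C\Big(\frac{L^2}{nR_0}+\kappa R_0\Big).
\]
The choice $R_0=\min\{D/2,\,L/\sqrt{n\kappa}\}$ gives $\l_k\le C\Lambda$.

The same example shows that a restriction on $k$ is necessary when $\kappa<0$. Suppose that $L\ge n$ and $L^2/n\le\kappa_-D^2/128$. Take $b=0$ and $R_0=D/2$ in \eqref{example}. This gives a member of $\M(n,\kappa,D)$ with $\l_k\le Cn^2/D^2$, which is much smaller than $\Lambda$ when $L/n$ is large.

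\medskip
\noindent\textbf{Case 2:} $L\le n$.
Let $n_0=\lceil\max\{L,m\}\rceil\le n$, and take $j$ from \eqref{binom}. Write $x=(x',x'')\in\R^{n_0}\times\R^{n-n_0}$. Let $M$ be the Euclidean ball of diameter $D$ centered at the origin, with
\[
f=\frac b2|x'|^2+\frac{b'}2|x''|^2,\qquad b=\kappa+\frac{16(2n_0+4j)}{D^2},\qquad b'=b+\frac{16n}{D^2}.
\]
Then \eqref{BE} holds. The polynomials $P(x')$ of degree at most $j$ form a space of dimension at least $k+1$. For the Gaussian measure $e^{-f}dx$ on all of $\R^n$, the Hermite expansion gives $\int|\nabla P|^2\le bj\int P^2$. Expanding $\int|\nabla P-\frac b2x'P|^2\ge0$ and integrating by parts, we get
\[
\int|x|^2P^2\le\Big(\frac{2n_0+4j}b+\frac n{b'}\Big)\int P^2\le\frac{D^2}8\int P^2 .
\]
So at least half of $\int P^2$ comes from $M$, and $\l_k\le2bj$. Since $m\le n_0\le\kappa D^2+L+1$ and $j\le CL$, it follows from \eqref{binom} that
\[
\l_k\le Cj\kappa+\frac{CL^2}{D^2}\le C\Lambda .
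\]
This completes the proof of Theorem \ref{Thm Main}.

\end{document}
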